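# Sawtooth law for shot noise in the Kuramoto model: spectral dynamics on times proportional to the network size

Claude

*Autonomous unpublished manuscript*

## Abstract

Kirillov and Klinshov found numerically that the fluctuation spectrum of a subcritical Kuramoto network oscillates slowly when the natural frequencies are sampled regularly, but not when they are sampled at random. We derive the law of these oscillations at weak coupling and prove it for the full nonlinear system. For regular sampling from a density $g$, the local spectrum is the free shot noise multiplied by $1+\pi Kg(\omega)(1-2\{t/(2\pi Ng(\omega))\})$, where $\{\cdot\}$ is the fractional part. Integrated over times of order $N$, this formula has an error $O(K^2)$, uniformly in the network size $N$. It predicts a sagging central peak, maxima that travel inward, a period proportional to $N$, and fading toward the free spectrum. For independent random frequencies we prove, with a logarithmic loss in the error, that the sawtooth is replaced by a constant. Both laws follow from one theorem on general sets of frequencies.

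> **A finite population of oscillators produces a weak collective noise even when it does not synchronize. Linear theory describes this noise through the distribution of frequencies alone. After a time proportional to the population size, however, the dynamics resolves individual frequencies. At about the same time the noise has displaced the phases appreciably, so linearization is no longer justified. We show that two exact balance laws control this regime at weak coupling and give an explicit formula for the evolving spectrum.**

## I. INTRODUCTION

The Kuramoto model [1] is the standard setting for studying how synchrony emerges among heterogeneous oscillators. Below the critical coupling, the order parameter of a network of $N$ elements fluctuates at the level $N^{-1/2}$. These fluctuations have been calculated by Daido [2], by kinetic theory [3], and by the shot-noise method [4]; see also [5]. The predictions are stationary and depend only on the frequency density.

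The way frequencies are sampled from that density is known to affect critical scaling [6,7]. Kirillov and Klinshov [8] recently found that it also matters well below threshold. With regular sampling, their simulations show spectral oscillations whose period is proportional to $N$ and matches the frequency spacing at the center of the distribution. They proposed a qualitative explanation by resonant energy transfer and left the quantitative theory open.

The obstacle is the time scale. Légaré et al. [9] expand the correlations of Kuramoto networks in powers of the coupling, but at a fixed observation time and without a remainder uniform in that time. For deterministic mean-field particles, the related Lenard–Balescu theory has been justified on times much shorter than $N$ [10], and for a simplified model with diffusion [11]. We know of no published estimate for the Kuramoto spectrum at times of order $N$ with the coupling fixed as $N\to\infty$.

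Here we prove such an estimate and extract the law of the slow oscillations from it. The proof combines three known tools:

- the Möbius structure of sinusoidal coupling [12,13];
- the Plancherel identity of the nonlinear Fourier transform [14,15];
- a change-of-variables identity of the Jarzynski and Evans–Searles type [16,17], used in the spirit of Yau's relative entropy method [18].

Section II proves the general estimate. Section III applies it to regular and random sampling and compares the outcome with [8]. Section IV discusses its scope.

## II. THEORY

We study the network

$$\dot\theta_j=\omega_j+\frac KN\sum_{k=1}^N\sin(\theta_k-\theta_j),\qquad R=\frac1N\sum_{j=1}^Ne^{i\theta_j},\tag{1}$$

with $K>0$ and independent, uniformly distributed initial phases. The free shot noise has the spectrum $W_0=2\pi g/N$. For the Lorentzian $g(\omega)=1/[\pi(1+\omega^2)]$, linear theory [4,8] predicts

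$$W_{\rm lin}(\omega)=\left|\frac{1+i\omega}{1+i\omega-K/2}\right|^2W_0(\omega)=\big[1+\pi Kg(\omega)+O(K^2)\big]W_0(\omega).\tag{2}$$

We measure the local spectrum as the output power of a filter of half-width $\gamma$ tuned to $\omega$ [19]:

$$W(\omega,t)=2\gamma|Y(t)|^2,\qquad Y=\mathcal FR,\qquad(\mathcal Ff)(t)=\int_0^te^{(i\omega-\gamma)(t-s)}f(s)\,ds.$$

For a stationary signal, the mean of $W$ tends to the spectral density convolved with $P_\gamma(\nu)=\gamma/[\pi(\nu^2+\gamma^2)]$. We put $w(\nu)=2\pi P_\gamma(\nu-\omega)$ and $\omega_{jk}=\omega_j-\omega_k$.

Our only assumption on the frequencies is that dense clusters are rare. Fix $\Lambda\ge2$. Let $d_j$ be the least $d\ge1/N$ such that, for every $s\ge d$, at most $\Lambda Ns$ frequencies lie within distance $s$ of $\omega_j$. Call $j$ *crowded* if $d_j>1/N$, and set

$$\eta=\sum_{j\ \rm crowded}d_j.$$

The fraction of crowded oscillators is at most $\eta$.

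**Theorem 1.** *There is an absolute constant $c$ with the following property. Suppose that $0<K\le\Lambda^{-c}$, $T\le\Lambda N$, $\gamma\ge1/\Lambda$ and $\eta\le K^4$. Then, for each $\omega$, with probability at least $1-\Lambda^c/(NK^4)$,*

$$\left|\int_0^TW(\omega,t)\,dt-\frac1N\sum_jw(\omega_j)\left[\frac TN+\frac{2K}{N^2}\sum_{k\ne j}\frac{\sin^2(\omega_{jk}T/2)}{\omega_{jk}^2}\right]\right|\le\Lambda^cK^2.\tag{3}$$

*The same holds with $W$ replaced by $|R|^2$ and $w$ by $1$.*

Terms with $\omega_{jk}=0$ are defined by continuity. The rest of this section proves the theorem. Subsections A–C hold for all initial phases, and randomness enters only afterward.

Within this section, $\lesssim$ and $O(\cdot)$ hide a fixed power of $\Lambda$, and $C$ denotes absolute constants. The exponent $c$ is chosen last. We write $\langle f\rangle=N^{-1}\sum_jf_j$, and $\langle f\rangle'$ for the same expression with crowded terms omitted. A function $G$ of frequency enters these averages through $G_j=G(\omega_j)$. Its norms $\|G\|_p$ and the scalar product $(\cdot,\cdot)$, linear in the first argument, use the measure $d\nu/2\pi$.

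We say that $G$ is *time-supported* in an interval $I$ if $G(\nu)=\int_If(t)e^{-i\nu t}dt$. The corresponding orthogonal projection is $\Pi_I$, and $\Pi=\Pi_{[0,T]}$. By the theorems of M. Riesz and Kolmogorov, $\Pi_I$ is bounded on $L^p$ for $1<p<\infty$ and is of weak type $(1,1)$, uniformly in $I$.

### A. Exact representation of the finite network

Put $\kappa=K/2$, $q=\kappa R$, $z_j=e^{i\theta_j}$, $\zeta_j=z_j(0)$ and $u_j=e^{-i\omega_jt}z_j$. Then

$$\dot z_j=i\omega_jz_j+q-\bar qz_j^2.\tag{4}$$

Write $H^\#(\lambda)=\overline{H(\bar\lambda)}$, and define entire functions $a,b$ of $\lambda$ by

$$\dot a=qe^{-i\lambda t}b^\#,\qquad\dot b=qe^{-i\lambda t}a^\#,\qquad a|_{t=0}=1,\quad b|_{t=0}=0.$$

For real $\lambda$ we have $|a|^2-|b|^2=1$. Differentiation verifies that

$$u_j=\frac{a_j\zeta_j+b_j}{\bar a_j+\bar b_j\zeta_j},\qquad\frac d{dt}\log|\bar a_j+\bar b_j\zeta_j|^2=K\operatorname{Re}(\bar Rz_j).\tag{5}$$

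From now on $a,b,u$ are evaluated at time $T$ unless stated otherwise. Picard iteration shows that $a-1$ and $b$ are time-supported in $[0,T]$. On the real axis define

$$r=\frac ba,\qquad\tilde r=\frac b{\bar a},\qquad\sigma=1-\frac1a,\qquad\ell=\log|a|^2,\qquad F=\ell-|r|^2.$$

Since $\ell=-\log(1-|r|^2)$, we have $F\ge0$. Also $|\sigma|\le2$ and $|r-\tilde r|\le2|r||\sigma|$.

Let $L(x)=\log[|1+x|^2/(1-|x|^2)]$. Equation (5) and the relation $(a_j-\bar b_ju_j)(\bar a_j+\bar b_j\zeta_j)=1$ give

$$K\operatorname{Re}\int_0^T\bar Rz_j\,dt=L(r_j\bar\zeta_j)=-L(-\tilde r_j\bar u_j).\tag{6}$$

The same quantity is thus expressed through the initial phase and through the final phase. Its average over $j$ is $K\mathcal E$, where $\mathcal E=\int_0^T|R|^2dt$.

Next take $\lambda=\omega-i\gamma$, and let $\alpha(t)$ be the complex conjugate of $e^{-i\lambda t}b^\#/a$. It obeys the Ott–Antonsen equation [20]:

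$$\dot\alpha=(i\omega-\gamma)\alpha+q-\bar q\alpha^2,\qquad\alpha(0)=0,\qquad\frac d{dt}\log a=q\bar\alpha.$$

Since $\frac12\frac d{dt}|\alpha|^2=-\gamma|\alpha|^2+(1-|\alpha|^2)\operatorname{Re}(q\bar\alpha)$, we have $|\alpha|<1$ for all $\gamma\ge0$. Hence $\log a$ is analytic and bounded in the lower half-plane.

For $\gamma>0$ we also have $|\alpha|\le\kappa/\gamma$ and $\alpha=\kappa Y-\mathcal F(\bar q\alpha^2)$. The norm of $\mathcal F$ on $L^2(0,T)$ is at most $1/\gamma$. Poisson's formula gives $(w,\ell)=\log|a(\omega-i\gamma)|^2=2\operatorname{Re}\int_0^Tq\bar\alpha\,dt$, so

$$|(w,\ell)-\kappa^2\mathcal E_w|\le\frac{2\kappa^4\mathcal E}{\gamma^3},\qquad\mathcal E_w:=2\operatorname{Re}\int_0^T\bar RY\,dt=\int_0^TW\,dt+|Y(T)|^2.\tag{7}$$

Multiplying the inequality by $\gamma/2$ and letting $\gamma\to\infty$ recovers the nonlinear Plancherel identity [14,15]:

$$\|\ell\|_1=\kappa^2\mathcal E.\tag{8}$$

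Analyticity has two further consequences. First, by the Paley–Wiener theorem, $r$ is time-supported in $[0,\infty)$ and $\tilde r=b/a^\#$ in $(-\infty,T]$. Therefore

$$r-\Pi r=\Pi_{(T,\infty)}(r-\tilde r),\qquad\tilde r-\Pi\tilde r=\Pi_{(-\infty,0)}(\tilde r-r).\tag{9}$$

Second, $\log a$ vanishes at infinity and is square integrable along with $a-1$, so $\log a=\Pi_{[0,\infty)}\ell$. Moreover $|\sigma|\le2\min(1,|\log a|)$. For any splitting $\ell=\ell_1+\ell_2$ into nonnegative parts, apply the $L^2$ bound to $\ell_1$ and the weak $(1,1)$ bound to $\ell_2$. This yields

$$\|\sigma\|_2^2\le C\big(\|\ell_1\|_2^2+\|\ell_2\|_1\big).\tag{10}$$

### B. From frequency integrals to sums over oscillators

Let $H$ be entire, with $|H(\lambda)|\le{\rm const}\cdot e^{2T|\operatorname{Im}\lambda|}$. In each half-plane, the standard inequality for bounded analytic functions gives

$$\log|H(\xi+i\upsilon)|\le2T|\upsilon|+(P_{|\upsilon|}*\log|H|)(\xi).$$

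Averaging the subharmonic function $\log|H|$ over a disk of radius $y$, we obtain on the real axis

$$\log|H|\le2Ty+\Gamma_y*\log|H|,\qquad\Gamma_y(\nu)=\frac1{\pi y^2}\iint_{\xi^2+\upsilon^2<y^2}P_{|\upsilon|}(\nu-\xi)\,d\xi\,d\upsilon.\tag{11}$$

Here $\Gamma_y$ is a probability density. It is at most $2/(\pi y)$ everywhere and at most $4y/(\pi\nu^2)$ for $|\nu|\ge2y$, so $\Gamma_y\le CP_y$.

Put $\Gamma=\Gamma_{1/(\Lambda N)}$. Taking $H=a$ gives $\ell\le4+\Gamma*\ell$. Call an uncrowded index $j$ *good* if $(\Gamma*\ell)_j\le1$, and *bad* otherwise.

**Lemma 1.** *For $G\ge0$, $H$ as above, and fixed $1\le p<\infty$,*

$$\langle\Gamma*G\rangle'\lesssim\|G\|_1,\qquad\langle|H|^p\rangle'\lesssim\|H\|_p^p,\qquad\langle\mathbf1_{\rm good}|H/a|^p\rangle\lesssim\|H/a\|_p^p.$$

*Proof.* An interval of length $1/N$ contains at most $\Lambda$ uncrowded frequencies. Hence $\langle\Gamma(\nu-\omega_j)\rangle'\lesssim1$ for all $\nu$, which proves the first bound. By (11) and Jensen's inequality,

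$$|H|\le e^2\,\Gamma*|H|,\qquad|H/a|\le|H|\le e^{2+\Gamma*\ell/2}\;\Gamma*|H/a|.$$

Raise these to the power $p$, and use Jensen's inequality and the first bound. ∎

The second bound is the Plancherel–Pólya inequality. The third applies to $\sigma$. It also applies to $r-G$ and $\tilde r-G$ whenever $G\in L^2$ is time-supported in $[0,T]$: take $H=b-Ga$ or $H=b-Ga^\#$.

For $v\in\mathbb C^N$, define the Fourier transform of the free signal

$$X[v](\nu)=\Big\langle v_j\int_0^Te^{i(\omega_j-\nu)t}dt\Big\rangle'.$$

It satisfies

$$(G,X[v])=\langle(\Pi G)\,\bar v\rangle'.\tag{12}$$

Duality, the boundedness of $\Pi$ and Lemma 1 give, for fixed $1<p<\infty$,

$$\langle|X[v]|^p\rangle'\lesssim\|X[v]\|_p^p\lesssim\langle|v|^p\rangle'.\tag{13}$$

The next lemma is needed only for random sampling. Its covering argument is in the spirit of the comparison between half-plane capacity and area [21].

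**Lemma 2.** $\langle\mathbf1_{\rm crowded}\,\ell\rangle\lesssim\eta+\|F\|_1$.

*Proof.* For crowded $j$, let $y_j$ be the least $y\ge d_j$ with $(P_y*F)_j\le Ny$. Since $\ell\le1+F$, (11) gives $\ell_j\lesssim Ny_j$. It remains to bound $\sum y_j$. Indices with $y_j=d_j$ contribute at most $\eta$.

For the remaining indices, $(P_{y_j}*F)_j=Ny_j$. Select disjoint intervals $[\omega_l-y_l,\omega_l+y_l]$ among them greedily, in order of decreasing length. Every remaining $j$ has $y_j\le y_l$ and $|\omega_{jl}|\le2y_l$ for some selected $l$. Each $l$ serves at most $2\Lambda Ny_l$ indices. Their total contribution is thus at most $2\Lambda N\sum_ly_l^2$. Furthermore,

$$Ny_l^2\le\int m_lF\,d\nu,\qquad m_l(\nu)=\frac{y_l^2}{(y_l+|\nu-\omega_l|)^2}.$$

It suffices to find a subfamily that carries half of $\sum y_l^2$ and satisfies $\sum m_l\le48$ everywhere.

By disjointness and comparison with an integral, for every $\nu$ and $\rho>0$,

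$$\sum_{l:\,y_l\le\rho}\frac{y_l^2}{(\rho+|\nu-\omega_l|)^2}\le2\rho\int\frac{dx}{(\rho+|x|)^2}=4.\tag{14}$$

For selected $n$, put $\mu_n=\sum_{l:\,y_l\ge y_n}m_l(\omega_n)$. Exchanging the sums and using (14) gives $\sum_ny_n^2\mu_n\le4\sum_ly_l^2$. The subfamily with $\mu_n\le8$ therefore carries at least half of the sum.

Given $\nu$, choose $n$ in this subfamily to minimize $\rho=y_n+|\nu-\omega_n|$. Members with $y_l\ge y_n$ satisfy $m_l(\nu)\le4m_l(\omega_n)$ and contribute at most $32$. The other members satisfy $\rho+|\nu-\omega_l|\le2(y_l+|\nu-\omega_l|)$ and contribute at most $16$ by (14). ∎

**Lemma 3.** *For all initial phases, $\mathcal E\lesssim1$, and $\langle|u(t)-\zeta|^2\rangle\lesssim K^2$ for every $t\le T$.*

*Proof.* At good indices $\ell_j\le5$, so $\ell_j\le C|r_j|^2$. At bad indices $\ell_j\le5(\Gamma*\ell)_j$. Lemmas 1 and 2 and Eq. (8) give

$$\langle\ell\rangle\lesssim\|\ell\|_1+\eta\le K^2\mathcal E+K^4.$$

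Since $L(r_j\bar\zeta_j)\le\ell_j+2\sqrt{\ell_j}$, averaging (6) yields $\mathcal E\lesssim K\mathcal E+\sqrt{\mathcal E}+K$. For $K\le\Lambda^{-c}$ this implies $\mathcal E\lesssim1$.

Thus $\|\ell\|_1\lesssim K^2$ and $\langle|r|^2\rangle\lesssim K^2$, and the fraction of bad indices is $O(K^2)$. Equation (10) with $\ell_1=0$ and Lemma 1 give $\langle|\sigma|^2\rangle\lesssim K^2$. Finally, (5) implies $|u_j-\zeta_j|\le2|\sigma_j|+4|r_j|$. The same argument applies with any $t\le T$ in place of $T$. ∎

### C. Expansion about the free signal

We measure the departure from free motion by

$$\delta^2=\|\tilde r-\kappa X[u]\|_2^2+\|F\|_1+K^4.$$

So far we know only that $K^2\le\delta\lesssim K$, and in particular $\delta\le1$. Our aim is to prove $\delta\lesssim K^2$. Note that $K^3$, $K\delta$ and $\delta^2$ are all at most $\delta^{3/2}$.

Write $X=X[\zeta]$ and $\Phi=\kappa X$. Lemma 3 and (13) give $\|\tilde r-\Phi\|_2\lesssim\delta$. Take $\ell_1=\min(\ell,2|\Phi|^2)$ and $\ell_2=\ell-\ell_1$, so that $\ell_2\le F+2|\tilde r-\Phi|^2$. Then $\|\ell_1\|_2^2+\|\ell_2\|_1\lesssim\delta^2$, and (10) gives $\|\sigma\|_2\lesssim\delta$. Consequently,

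$$\|r-\Phi\|_2\lesssim\delta,\qquad\|r-\tilde r\|_{4/3}\le2\|\Phi\|_4\|\sigma\|_2+2\|r-\Phi\|_2\|\sigma\|_4\lesssim\delta^{3/2}.\tag{15}$$

At bad indices, $1<\Gamma*\ell\le4(\Gamma*\ell_1)^2+2\,\Gamma*\ell_2$. Hence

$$\langle\mathbf1_{\rm bad}\rangle\le\langle\mathbf1_{\rm bad}\,\Gamma*\ell\rangle\lesssim\delta^2.\tag{16}$$

Define $Q_w=2\langle w\,[\operatorname{Im}(X\bar\zeta)]^2\rangle'$, allowing also $w\equiv1$.

**Lemma 4.** *For all initial phases,*

$$\langle wL(r\bar\zeta)\rangle=2\operatorname{Re}(r,X[w\zeta])+\kappa^2Q_w+O(\delta^{3/2}),\tag{17}$$

$$\langle L(-\tilde r\bar u)\rangle=-2\operatorname{Re}(\tilde r,X[u])+\kappa^2Q_1+O(\delta^{3/2}).\tag{18}$$

*Proof.* Let $(s,v)$ be $(r,\zeta)$ or $(\tilde r,u)$, and put $x_j=\pm s_j\bar v_j$ accordingly. Since $|L(x_j)|\le\ell_j+\log4$, crowded indices contribute $O(\delta^2)$ by Lemma 2.

We first show that

$$\langle|s-\Phi|^2\rangle'\lesssim\delta^2.\tag{19}$$

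For good indices this is Lemma 1. For bad indices, use $|s|\le1$, (16) and $\langle|\Phi|^4\rangle'\lesssim K^4$.

Now replace $L(x)$ by $2\operatorname{Re}x+2(\operatorname{Im}x)^2$. At bad indices the error is at most $\ell_j+6\le11(\Gamma*\ell)_j$, whose average is $O(\delta^2)$ by (16). At good indices $|x_j|^2\le1-e^{-5}$, so the error is at most

$$C|s_j|^3\le C\big(8|\Phi_j|^3+4|s_j-\Phi_j|^2\big).$$

Its average is $O(K^3+\delta^2)$.

In the quadratic term, replacing $s$ by $\Phi$ costs $O(K\delta+\delta^2)$ by (19). Replacing $v$ by $\zeta$ then costs $O(\langle|\Phi|^2|v-\zeta|\rangle')=O(K^3)$, by Lemma 3 and (13). What remains is $\kappa^2Q_w$.

In the linear term, (12) gives

$$\langle ws\bar v\rangle'=(s,X[wv])+\langle w(s-\Pi s)\bar v\rangle'.$$

By (9), (15) and Lemma 1 with $p=4/3$, good indices contribute $O(\delta^{3/2})$ to the last average. For bad indices, write $s-\Pi s=(s-\Phi)-\Pi(s-\Phi)$. Both parts have $\langle|\cdot|^2\rangle'\lesssim\delta^2$, by (19) and Lemma 1. Cauchy–Schwarz and (16) then bound their contribution by $O(\delta^2)$. ∎

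Expanding the square in the definition of $\delta$ and using (8), we find

$$\delta^2=K^4+\kappa^2\mathcal E-2\kappa\operatorname{Re}(\tilde r,X[u])+\kappa^2\|X[u]\|_2^2.$$

By (6), the left side of (18) equals $-2\kappa\mathcal E$. Eliminating the scalar product gives

$$\delta^2=\kappa^2\big(\|X[u]\|_2^2-\mathcal E-\kappa Q_1\big)+O(K\delta^{3/2}).\tag{20}$$

### D. Balance of phase volume

Conservation of probability bounds the bracket in (20) from above. Let $M$ be the Hermitian matrix with entries

$$M_{jk}=\frac1N\int_0^Te^{-i\omega_{jk}t}dt$$

for distinct uncrowded $j,k$, and zero otherwise. By (13), $\|M\|\lesssim1$. If all $|v_j|=1$, then $v^\dagger Mv\ge N\|X[v]\|_2^2-T$.

The divergence of the vector field (1) is $K(1-N|R|^2)$; it has been used to study synchronization in [22]. The diffeomorphism $\zeta\mapsto u$ of the torus therefore has Jacobian $J=\exp(KT-KN\mathcal E)$. Changing variables,

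$$\mathbb E\exp\big[KN(\|X[u]\|_2^2-\mathcal E)\big]\le\mathbb E\big[Je^{Ku^\dagger Mu}\big]=\mathbb E\,e^{K\zeta^\dagger M\zeta}=:\Xi(K).\tag{21}$$

The right side no longer involves the dynamics.

**Lemma 5.** $\log\Xi(K)\le\frac12K^2\operatorname{tr}M^2+\frac23K^3N\|M\|^3$.

*Proof.* Let $\mathbb E_K$ denote expectation with the weight $e^{K\zeta^\dagger M\zeta}/\Xi$, and put $h=M\zeta$. Given the other phases, $\zeta_j$ has density proportional to $\exp(2K\operatorname{Re}\bar\zeta_jh_j)$. Its conditional mean has modulus $I_1(2K|h_j|)/I_0(2K|h_j|)\le K|h_j|$, where $I_0,I_1$ are modified Bessel functions. For any matrix $A$ with zero diagonal, it follows that

$$|\mathbb E_K\,\zeta^\dagger A\zeta|\le K\,\mathbb E_K\sum_j|h_j|\,|(A\zeta)_j|.$$

Taking $A=M$ gives $(\log\Xi)'\le K\,\mathbb E_K|h|^2$. Taking for $A$ the off-diagonal part of $M^2$, whose norm is at most $2\|M\|^2$, gives $\mathbb E_K|h|^2\le\operatorname{tr}M^2+2KN\|M\|^3$. Integration in $K$ finishes the proof. ∎

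Call an event *typical* if its complement has probability $O(1/(NK^4))$. For uncrowded $j$ we have $\operatorname{Im}(X_j\bar\zeta_j)=\operatorname{Im}(h_j\bar\zeta_j)$, with $h_j$ independent of $\zeta_j$. Hence

$$\mathbb EQ_w=\frac1N\sum_{j,k}w_j|M_{jk}|^2,\qquad\mathbb E(X,X[w\zeta])=\frac TN\langle w\rangle'.\tag{22}$$

Perturb the initial phases in a direction $\xi\in\mathbb R^N$. By (13) with $p=2,4$, the derivatives of $Q_w$ and $(X,X[w\zeta])$ are $O(\langle\xi^2\rangle^{1/2})$. The Poincaré inequality on the torus bounds their variances by $O(1/N)$. Both are therefore typically within $K^2$ of their means.

Apply Markov's inequality to (21) and use Lemma 5. Except with probability $e^{-K^3N}\le1/(NK^4)$,

$$\|X[u]\|_2^2-\mathcal E\le\frac{\log\Xi}{KN}+K^2\le\kappa\,\mathbb EQ_1+O(K^2).$$

The terms of first order in the bracket of (20) cancel. Typically, then, $\delta^2\lesssim K^4+K\delta^{3/2}$, which implies

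$$\delta\lesssim K^2.\tag{23}$$

### E. Resolution in frequency

It remains to convert (23) into a statement about the filtered signal. We need two relations, both of which hold typically:

$$\|X[w\zeta]-wX\|_2\le K^2,\qquad\operatorname{Re}\int_0^T\bar R\,\langle wz\rangle\,dt=\mathcal E_w+O(K^2).\tag{24}$$

For $w\equiv1$, with $\mathcal E_1=\mathcal E$, they are trivial. For the filter, the first follows from Markov's inequality, because $w$ is bounded and Lipschitz:

$$\mathbb E\|X[w\zeta]-wX\|_2^2\le\frac4{N^2}\sum_j\int\frac{|w_j-w(\nu)|^2}{(\omega_j-\nu)^2}\frac{d\nu}{2\pi}\lesssim\frac1N.$$

For the second, put $\beta_j=[\gamma+i(\omega_j-\omega)]^{-1}$, so that $w_j=\beta_j+\bar\beta_j$. Let $Z_+=\langle\beta z\rangle$ and $Z_-=\langle\bar\beta z\rangle$. Using (4), integrate the equation for $Z_+$ forward from $0$ and that for $Z_-$ backward from $T$:

$$Z_+=e^{(i\omega-\gamma)t}Z_+(0)+\mathcal F\big[(1+\kappa\langle\beta\rangle)R-\kappa\bar R\langle\beta z^2\rangle\big],$$

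$$Z_-=e^{(i\omega+\gamma)(t-T)}Z_-(T)+\mathcal F^\dagger\big[(1-\kappa\langle\bar\beta\rangle)R+\kappa\bar R\langle\bar\beta z^2\rangle\big].$$

Here $\mathcal F^\dagger$ is the adjoint on $L^2(0,T)$. Multiply the sum by $\bar R$ and integrate. Three kinds of terms arise.

*Linear terms.* With $\mathcal I=\int_0^T\bar RY\,dt$, they give $(1+\kappa\langle\beta\rangle)\mathcal I+(1-\kappa\langle\bar\beta\rangle)\bar{\mathcal I}$. The real part is exactly $2\operatorname{Re}\mathcal I=\mathcal E_w$.

*Boundary terms.* These are $Z_+(0)\overline{(\mathcal F^\dagger R)(0)}$ and $Z_-(T)\overline{Y(T)}$. By Lemma 3, each factor is within $O(K)$ of its value in the uncoupled network. That value has mean zero and variance $O(1/N)$. Each factor, including $Y(T)$, is therefore typically $O(K)$.

*Second harmonics.* By Lemma 3, $\langle\beta z^2\rangle=S(t)+O(K)$, where $S=\langle\beta_j\zeta_j^2e^{2i\omega_jt}\rangle$. Since $\mathbb E\int_0^T|S|^4dt\lesssim T/N^2$, typically $\int_0^T|S|^4dt\le K^4$. Also $\int_0^T|R|^4dt\le\mathcal E\lesssim1$. By Hölder's inequality, $\bar R\langle\beta z^2\rangle$ has norm $O(K)$ in $L^2(0,T)$. The same holds with $\bar\beta$. Given the prefactor $\kappa$, these terms contribute $O(K^2)$.

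This proves (24). Now (6), (17), (23) and (24) give

$$2\operatorname{Re}(r,wX)=2\kappa\mathcal E_w-\kappa^2Q_w+O(K^3).$$

On the other hand, (15) and (23) give

$$(w,\ell)-2\kappa\operatorname{Re}(r,wX)+\kappa^2(X,wX)=(w,|r-\Phi|^2+F)=O(K^4).$$

Substitute the previous relation and (7), or (8) if $w\equiv1$. Dividing by $\kappa^2$, we obtain

$$\mathcal E_w=(X,wX)+\kappa Q_w+O(K^2).\tag{25}$$

By (7), the left side equals $\int_0^TW\,dt+O(K^2)$. By (22) and (24), the right side equals

$$\frac TN\langle w\rangle'+\frac\kappa N\sum_{j,k}w_j|M_{jk}|^2+O(K^2).$$

This is the expression in (3) with crowded indices omitted.

To restore them, fix a crowded $j$ and sum over dyadic distances beyond $d_j$. This gives $\sum_k\min(1,|N\omega_{jk}|^{-2})\lesssim Nd_j$. The omitted terms therefore total $O(\eta)=O(K^4)$, and Theorem 1 is proved. ∎

## III. RESULTS FOR REGULAR AND RANDOM SAMPLING

We now evaluate (3) for the two sampling methods compared in [8]. Throughout, $g$ is bounded, $g_0=\sup g$, and $N\to\infty$ at fixed $K$. Subtracting the estimates for two values of $T$ gives the spectrum in any window whose length is proportional to $N$.

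### A. Regular sampling

Assume that $g$ is continuous and positive on an open interval, possibly infinite, and zero outside it. Choose the frequencies by $\int_{-\infty}^{\omega_j}g=j/(N+1)$. For the Lorentzian this is the deterministic rule of [8]. Define

$$\boxed{\;W_{\rm reg}(\nu,t)=\frac{2\pi g(\nu)}N\left[1+\pi Kg(\nu)\left(1-2\left\{\frac t{2\pi Ng(\nu)}\right\}\right)\right]\;}\tag{26}$$

with the value zero where $g$ vanishes.

**Theorem 2.** *Fix $\tau,\gamma>0$ and $\omega$, and put $\Lambda=\max(2,1+4g_0,\tau,1/\gamma)$. For $0<K\le\Lambda^{-c}$, with probability tending to one,*

$$\left|\int_0^{N\tau}\big[W(\omega,t)-(P_\gamma*W_{\rm reg})(\omega,t)\big]dt\right|\le2\Lambda^cK^2.$$

*Proof.* Neighboring frequencies differ by at least $1/(2Ng_0)$, so no oscillator is crowded. If $\omega_j\to\nu$ with $g(\nu)>0$, then $N(\omega_{j+m}-\omega_j)\to m/g(\nu)$ for each fixed $m$. The corresponding terms of the pair sum are dominated by a constant times $m^{-2}$. The bracket in (3) therefore tends to

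$$\tau+2Kg^2\sum_{m\ne0}\frac{\sin^2(\pi mx)}{m^2}=\tau+2\pi^2Kg^2x(1-x),\qquad x=\left\{\frac\tau{2\pi g}\right\}.$$

Multiplied by $2\pi g$, this equals $\int_0^{N\tau}W_{\rm reg}\,dt$. Dominated convergence in the sum over $j$ completes the proof. ∎

For the Lorentzian, (26) has the following features, each of which has a counterpart in the simulations of [8].

- **Initial shape.** As $t/N\to0$, it agrees with (2) to first order in $K$.
- **Sagging of the peak.** At the center, $W_{\rm reg}=(2/N)[1+K(1-t/N)]$ for $0<t<2N$. The peak crosses the free level at $t=N$.
- **Traveling maxima.** The sawtooth jumps at $\nu=\pm\sqrt{2mN/t-1}$, for integers $m\ge t/(2N)$. These fronts move inward and meet at $t=2mN$.
- **Period.** Each frequency has its own period $2\pi Ng(\nu)$, which is $2N$ at the center. The value reported in [8] for $N=10^5$ is about $2.02\times10^5$.
- **Fading.** The sawtooth has zero mean, and its teeth become too dense in frequency for a fixed filter to resolve. The measured spectrum approaches the free one.

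The oscillation exceeds the error in Theorem 2, so it is a property of the nonlinear network itself.

**Corollary.** *Let $g$ be the Lorentzian and let $n_0$ be any positive integer. There are $\gamma,K_0>0$ such that, for $0<K\le K_0$, with probability tending to one,*

$$\frac K{2N}\le(-1)^n\left[\frac1N\int_{nN}^{(n+1)N}W(0,t)\,dt-(P_\gamma*W_0)(0)\right]\le\frac{3K}{2N},\qquad0\le n<n_0.$$

*Proof.* The integral of $W_{\rm reg}-W_0$ over this window is $K$ times a bounded continuous function of $\nu$, equal to $(-1)^n$ at $\nu=0$. Choose $\gamma$ so that smoothing changes these $n_0$ values by less than $1/4$. Then choose $K_0$ so that $4\Lambda^cK_0\le1/4$, with $\tau=n_0$ in the definition of $\Lambda$. ∎

The fading can also be quantified. At $t=N\tau$, the Lorentzian sawtooth has the Fourier series

$$\sum_{m\ge1}\frac2{\pi m}\sin\big[\pi m\tau(1+\nu^2)\big].$$

Van der Corput's lemma gives $|\int\phi(\nu)e^{iA\nu^2}d\nu|\le CA^{-1/2}\int|\phi'|$ for $A>0$ and smooth integrable $\phi$. Applying it to each term yields

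$$|P_\gamma*(W_{\rm reg}-W_0)|\le\frac{CK}{N\gamma\sqrt\tau}.$$

Theorem 2 reaches this regime. Take $\tau=K^{-1/(2c)}$ and keep $\gamma$ fixed. In the window $[N\tau,N(\tau+1)]$, the mean spectrum then differs from the smoothed free spectrum by $o(K/N)$, as first $N\to\infty$ and then $K\to0$. The enhancement predicted by (2) is of order $K/N$, so it has disappeared.

### B. Random sampling

**Theorem 3.** *Let the frequencies be drawn independently from $g$, independently of the phases. Put $W_{\rm rand}=(1+\pi Kg)W_0$, and fix $\tau,\gamma>0$ and $\omega$. For every sufficiently small $K>0$, with probability tending to one,*

$$\left|\int_0^{N\tau}\big[W(\omega,t)-(P_\gamma*W_{\rm rand})(\omega)\big]dt\right|\le2K^2\big[10\log(1/K)\big]^c.$$

*Proof.* Take $\Lambda=10\log(1/K)$. For small $K$ we have $K\le\Lambda^{-c}$ and $\Lambda\ge\max(2,14g_0,\tau,1/\gamma)$. We must check that $\eta\le K^4$.

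Let $U_n$ be the fraction of oscillators having more than $\Lambda2^{n-1}$ frequencies within distance $2^n/N$. Then $\eta\le\sum_{n\ge1}2^nU_n$. The exponential moment bound for a binomial variable gives

$$\mathbb EU_n\le\exp\big[1-\Lambda2^{n-1}+(e-1)2^{n+1}g_0\big]\le\exp\big(1-\Lambda2^{n-2}\big).$$

Hence $\sum_n2^n\mathbb EU_n\le CK^5$, with tails that are small uniformly in $N$.

Moving one frequency can change the status of another oscillator only if that oscillator is nearby and its count is at the threshold. There are at most $C\Lambda2^n$ such oscillators. By the Efron–Stein inequality, each $U_n$ has variance tending to zero. Thus $\eta\le K^4$ with probability tending to one, and Theorem 1 applies.

By convergence of the Fejér kernel, the mean of the expression in (3) tends to $\tau\int wg(1+\pi Kg)\,d\nu$. Its pair term has the form $N^{-1}\sum_{j\ne k}f(\omega_j,\omega_k)$. Here $f$ is bounded, and its integral against $g$ in either variable is $O(1/N)$. Counting pairs with a common index shows that the variance is $O(1/N)$. Chebyshev's inequality completes the proof. ∎

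For random sampling, the first-order part of the stationary prediction (2) therefore persists on times of order $N$.

## IV. DISCUSSION AND CONCLUSIONS

We have obtained an explicit law for the slow spectral dynamics discovered in [8] and proved it at weak coupling. The coefficient of $K$ in (3) is the one that formal perturbation theory suggests. The substance of Theorem 1 is that the remainder stays small when $N\to\infty$ at fixed $K$, over any prescribed number of periods and for a single typical realization.

The formula also identifies the mechanism. Differentiating the bracket in (3) shows that oscillator $j$ contributes to the spectrum with the weight

$$1+\frac KN\sum_{k\ne j}\frac{\sin\omega_{jk}t}{\omega_{jk}}.$$

This is a sum of beats between pairs. For regular sampling, the nearby beat frequencies are close to multiples of one spacing, and the sum is the Fourier series of a sawtooth. For random sampling, the sum averages to a constant. Transfer of energy between distant parts of the spectrum is not needed at this order.

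The results have definite limits. They concern attractive coupling, a fixed frequency resolution, and averages over windows of order $N$. We have not optimized $c$, and the theorems do not cover the value $K=1$ used in [8]. The agreement with those simulations is therefore supporting evidence only. At that coupling, higher-order terms may change the amplitude and the rate of fading. A corresponding law throughout the subcritical range, including the limit $t/N\to\infty$ at fixed $K$, is not established here.

## DATA AVAILABILITY STATEMENT

This work is analytical, and no data were generated.
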